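# Optimal gravitational entanglement of lossy Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two gravitating bimodal condensates of $N$ atoms, prepared in coherent spin states, entangle $N$ times faster than two single atoms. Here we find the optimal scaling over all probe states and adaptive local controls, with atom loss included. For coupling $\chi$ and one-body loss rate $\kappa$, the shortest interaction time that certifies entanglement scales as $1/(\chi N^2)+\kappa/(\chi^2N^3)$. This is a further factor of order $N$ below what coherent spin states allow, at every loss rate. It is reached with NOON states and atom counting. We also derive an exact variational formula for the entanglement capacity. NOON encoding attains it for all parameters, and at strong loss it equals $(\chi^2N^3/16\kappa)\ln(\kappa/\chi N)$ to leading order. For strongly lossy networks of any geometry, the optimal time scales as $\kappa/(N^3\sum_{i<j}\chi_{ij}^2)$.

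## Introduction

Whether gravity can entangle two systems is a question that can be posed at laboratory energies, using masses in spatial superposition [1,2] or clocks in superpositions of internal energy [3]. The obstacle is the time needed for gravitationally induced entanglement (GIE) to build up, and atomic ensembles have been proposed to shorten it [4–6].

Trifa, Cafasso, Fattori and Pezzè [6] mapped both settings onto bimodal Bose–Einstein condensates (BECs) coupled by $\chi\hat J_A^z\hat J_B^z$, an interaction also studied in Refs. [7]. Starting from coherent spin states, their witnesses reach a minimum of about $0.75$ at $t\sim1/(\chi N)$. They left open the optimization of probe states and local nonlinearities, and they avoided NOON states because a single lost atom destroys their coherence. Phase estimation supports this caution, since loss there reduces the gain from entangled probes to a constant factor [8].

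Several related limits are known. Without noise, the entanglement capacity of a product Hamiltonian is known exactly [9,10], and here it scales as $\chi N^2$. Unrecorded diffusive noise above a threshold stops a bilinear coupling from entangling [11]. Local error correction can preserve higher-order parts of the Newtonian interaction [12]. Panwar and Chaturvedi [13] found the noiseless Newtonian capacity, bounded it under force noise, and converted capacities into certification times. For atom loss, the uncontrolled dynamics has been solved [14], but to our knowledge the optimum over protocols has not.

Here we solve this optimization for lossy BECs. We prove that the protocol of Ref. [6] can be accelerated by another factor of order $N$, however strong the loss, and we give a protocol that no other can beat by more than a constant factor. We then determine the entanglement capacity and treat networks with unequal distances.

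## Results

**Gravitating condensates with atom loss.** Each trap $j=A,B$ has two modes $\hat c_{\uparrow j},\hat c_{\downarrow j}$ and holds $n_j\le N$ atoms. With $\hbar=1$, the state obeys

$$
\dot\rho=-i[\chi\hat J_A^z\hat J_B^z+\hat H_A+\hat H_B,\rho]+\kappa\sum_{\sigma,j}\Big(\hat c_{\sigma j}\rho\,\hat c_{\sigma j}^\dagger-\tfrac12\{\hat c_{\sigma j}^\dagger\hat c_{\sigma j},\rho\}\Big). \tag{1}
$$

The number-conserving local Hamiltonians $\hat H_j$ can be chosen freely and include the terms $(\hat J_j^z)^2$ of Ref. [6]. A local rotation reverses the sign of $\chi$, so we take $\chi>0$. We define

$$
g=\frac{\chi N^2}{4},\qquad R=2\kappa N,\qquad t_*=\frac{R+2g}{g^2}=\frac{8}{\chi N^2}+\frac{32\kappa}{\chi^2N^3}. \tag{2}
$$

A *protocol* starts from a separable state. It alternates finitely many periods of evolution under Eq. (1) with instantaneous local operations and classical communication (LOCC). The laboratories may reload the traps, use noiseless quantum memories of any finite size, and adapt every step to earlier outcomes. The atom number of each trap is a classical variable. The cost is the total interaction time $T$, summed over all shots, including discarded ones.

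A protocol *certifies* GIE with error $p$ if some test accepts its output with probability at least $1-p$ and accepts every separable state with probability at most $p$. We take $0<p\le1/4$ and write $T_{\rm opt}$ for the infimum of the required times.

**Optimal time for many-body GIE.** Our first result is that, for all $N\ge1$, $\chi>0$ and $\kappa\ge0$,

$$
\frac{t_*}{4}\ln\frac{1}{4p(1-p)}\ \le\ T_{\rm opt}\ \le\ 11\,t_*\ln\frac1p. \tag{3}
$$

The lower bound follows from a speed limit proved in Methods. Let $F_{\rm sep}$ be the largest squared fidelity between the output and a separable state. Every protocol satisfies

$$
F_{\rm sep}\ge e^{-wT},\qquad w=\begin{cases}g^2/R,& g\le R,\\ 2g-R,& g\ge R,\end{cases} \tag{4}
$$

where $1\le wt_*\le4$.

The same argument shows that macroscopic fluctuations are necessary. If ${\rm Var}(\hat J_j^z)\le V$ in both traps throughout the interaction, certification requires

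$$
T\ge(1-2p)^2\,\frac{N^2}{4Vw}. \tag{5}
$$

The GIE protocol of Ref. [6] has $V=N/4$. It therefore needs $T\ge(1-2p)^2Nt_*/4$, whatever the witness, shot duration or number of repetitions. Optimally squeezed one-axis-twisted states have $V\sim N^{5/3}$ [15] and remain slower than the optimum by at least a factor of order $N^{1/3}$.

**Heralded protocol.** The upper bound in Eq. (3) needs neither memory nor feedback. Let $\sigma^{x,y,z}$ be the Pauli operators on the *NOON subspace*, spanned by $|{\uparrow}\rangle^{\otimes N}$ and $|{\downarrow}\rangle^{\otimes N}$. There $\hat J^z=N\sigma^z/2$, and the eigenstates $|\pm\rangle$ of $\sigma^x$ are NOON states.

Each shot prepares $|{+}{+}\rangle$ and lets it evolve for $t=1/(R+2g)$. With probability $e^{-Rt}\ge1/e$ no atom is lost, and the state is

$$
\cos\theta\,|{+}{+}\rangle-i\sin\theta\,|{-}{-}\rangle,\qquad\theta=gt. \tag{6}
$$

The final atom count identifies these shots. They violate the witness inequality

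$$
\langle\sigma_A^x\sigma_B^x\rangle+\langle\sigma_A^z\sigma_B^y\rangle\le1, \tag{7}
$$

of the type used in Ref. [1], because their left-hand side is $1+\sin2\theta$. Supplemental Section A turns this violation into a finite-sample test.

This suggests why the gain survives strong loss. A coherent-state shot lasting $1/\kappa$ and a NOON shot lasting $1/(\kappa N)$ both reach an entangling amplitude of order $\chi N/\kappa$. The second is $N$ times shorter.

**Entanglement capacity.** Let $Q$ be the largest asymptotic rate at which protocols produce Bell pairs with vanishing error, in nats per unit interaction time.

For a diagonal density matrix $\lambda$ with entries $\lambda_1\ge\dots\ge\lambda_d>0$ and Hermitian matrices $X,Y$ of norm at most one, define

$$
\Gamma(\lambda,X,Y)=2\sum_{k<l}\sqrt{\lambda_k\lambda_l}\,\ln\frac{\lambda_l}{\lambda_k}\ {\rm Im}(X_{kl}Y_{kl}),
$$

$$
I(\lambda,X)=S(\lambda)-\sum_\pm\pi_\pm S\!\left(\frac{M_\pm}{\pi_\pm}\right),\qquad M_\pm=\sqrt\lambda\,\frac{1\pm X}{2}\sqrt\lambda. \tag{8}
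$$

Here $\pi_\pm={\rm Tr}M_\pm$ and $S$ is the von Neumann entropy. The quantity $g\Gamma$ is the rate at which the coupling creates entanglement, and $I$ is the mean entanglement destroyed by one lost atom. Our second result is the exact formula

$$
Q=\sup_{d,\lambda,X,Y}\Big\{g\,\Gamma(\lambda,X,Y)-\frac R2\big[I(\lambda,X)+I(\lambda,Y)\big]\Big\}. \tag{9}
$$

This rate is achieved, using local memories, while loading the traps only with states in the NOON subspace. No other encoding does better, for any $N$ or $\kappa$.

Equation (9) lies between two one-variable maximizations:

$$
\max_{0\le x\le1/2}[g\gamma(x)-Rh(x)]\ \le\ Q\ \le\ \max_{0\le x\le1/2}[g\gamma(x)-Rb(x)], \tag{10}
$$

where $h$ is the binary entropy and

$$
\gamma(x)=2\sqrt{x(1-x)}\,\ln\frac{1-x}{x},\qquad b(x)=\frac{x(1-x)}{1-2x}\ln\frac{1-x}{x}.
$$

For $\kappa\to0$ both bounds give the known rate of $1.9123\,g$ Bell pairs per unit time [9]. They also agree to leading order for $\chi N/\kappa\to0$:

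$$
Q=\frac{\chi^2N^3}{16\kappa}\Big[\ln\frac{\kappa}{\chi N}+O(1)\Big]. \tag{11}
$$

Probes with ${\rm Var}(\hat J_j^z)\le V$ reach at most a fraction $4V/N^2$ of the upper bound in Eq. (10). For coherent spin states this fraction is $1/N$. These statements are proved in Supplemental Section B.

**Many-body GIE in networks of any geometry.** Consider $M$ traps with the same $N$ and $\kappa$, coupled by $\sum_{i<j}\chi_{ij}\hat J_i^z\hat J_j^z$ with arbitrary real $\chi_{ij}$. Operations are local to each node, and the test must reject all fully separable states. Our third result is

$$
\frac{t_{\rm net}}{32}\le T_{\rm opt}\le820\,t_{\rm net}\ln\frac1p,\qquad t_{\rm net}=\frac{16\kappa}{N^3\sum_{i<j}\chi_{ij}^2}. \tag{12}
$$

The lower bound holds for all $\kappa>0$. The upper bound holds in the loss-dominated regime $N\sum_{i<j}|\chi_{ij}|\le2\kappa/5$. Freely evolving coherent spin states need $T\ge Nt_{\rm net}/8$. The proofs are in Supplemental Sections C and D, where the constants are not optimized.

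The equal distances assumed in Ref. [6] are thus unnecessary. For a cubic array of clocks with $\chi_{ij}\propto1/d_{ij}$, Eq. (12) gives $t_{\rm net}\propto M^{-4/3}N^{-3}$.

## Discussion and conclusions

Three points put these results in context: (i) the comparison with earlier protocols, (ii) the size of the gain, and (iii) the resources assumed.

(i) Without loss, Eq. (6) reaches $\theta=\pi/4$ at $t=\pi/(\chi N^2)$. Local decoding then gives a $2N$-atom GHZ state. For this state the witness ${\cal C}_1=8\Gamma_{\rm loc}/F_{\rm col}$ of Ref. [6] equals $1/2$, where $\Gamma_{\rm loc}$ is the largest local spin variance and $F_{\rm col}$ the collective quantum Fisher information. This is its smallest possible value, since $F_{\rm col}\le16\Gamma_{\rm loc}$. The lossless $N^2$ scaling already follows from Refs. [9]. What is new is the optimum at every loss rate, including the $N^3$ law and the exact optimality of NOON encoding.

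(ii) For the dipolar analogue of Ref. [6], take $\chi=4.5\times10^{-4}\,{\rm s}^{-1}$ and $N=1000$, with $\kappa=1\,{\rm s}^{-1}$ and $p=0.01$. Equation (3) guarantees certification within $9$ s of interaction. Equation (5) shows that coherent spin states need more than $150$ s, even with the best possible measurement.

(iii) The protocols assume ideal local control and exact atom counting. Single-atom resolution has been demonstrated for about $10^3$ atoms [16], but NOON states of that size are beyond present experiments. Preparation time is not counted. At strong loss the heralded protocol gains by shortening the shots, so dead time between shots would erode the advantage. Unheralded noise also matters: a phase flip with probability $q$ at each node leaves Eq. (7) violated only if $\sin2\theta>4q(1-q)/(1-2q)$. We therefore make no claim that a gravitational experiment becomes feasible. The speed limits remain valid under any additional local noise.

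In conclusion, atom loss leaves intact the $N$-fold advantage of NOON states over coherent spin states for generating GIE. The best constant in Eq. (3) and a closed form of Eq. (9) at intermediate loss remain open.

## Methods

**Quantum trajectories.** We bound mixed-state entanglement through pure-state trajectories, as in Refs. [17]. We refine every local operation into Kraus operators and record the time and mode of every loss. The conditional state $\psi$ of traps and memories is then pure, with definite atom numbers, and the actual state is $\mathbb E|\psi\rangle\langle\psi|$.

At fixed atom numbers the total jump rate does not depend on the state, so $\psi$ evolves unitarily between jumps. Jumps in trap $j$ occur at rate $\kappa n_j$ and act as a local measurement with effects $(1\pm2\hat J_j^z/n_j)/2$.

Write $\psi=\sum_k\sqrt{\lambda_k}|k\rangle|k\rangle$ in Schmidt form, with $\lambda_1$ the largest coefficient. Set $Z_j=2\hat J_j^z/N$, $X_{kl}=\langle k|Z_A|l\rangle$ and $Y_{kl}=\langle k|Z_B|l\rangle$. Then

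$$
\sum_{k<l}(\lambda_k+\lambda_l)|X_{kl}|^2\le\sum_k\lambda_k\langle k|(Z_A-\langle Z_A\rangle)^2|k\rangle={\rm Var}_\psi Z_A\le1, \tag{13}
$$

and likewise for $Y$.

Between jumps the reduced state is analytic in time, so its eigenvalues and eigenvectors can be chosen analytic. Except at finitely many instants, the Schrödinger equation gives

$$
\dot\lambda_k=2g\sum_l\sqrt{\lambda_k\lambda_l}\ {\rm Im}(X_{kl}Y_{kl}),\qquad\dot S=g\,\Gamma(\lambda,X,Y). \tag{14}
$$

Local Hamiltonians do not contribute. After a jump in $A$, the unnormalized states of $B$ are the transposes of $M_\pm$ in Eq. (8), with $X$ replaced by $X/\nu_A$, where $\nu_A=n_A/N$.

For a function $f(\psi)$, let $\mathcal Gf$ be its unitary time derivative plus its mean rate of change through jumps. During evolution under Eq. (1), $d\,\mathbb Ef/dt=\mathbb E\,\mathcal Gf$. A local measurement preserves the other party's average reduced state. Hence LOCC steps cannot increase $\mathbb ES$, by concavity, and cannot decrease $\mathbb E\lambda_1$, by convexity.

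**Effect of one lost atom.** For a Hermitian contraction $X$, put $E_\pm=(1\pm X)/2$. The matrix $M_\pm$ has the same norm as $\sqrt{E_\pm}\,\lambda\sqrt{E_\pm}$. Testing the latter on the vector $\sqrt{E_\pm}|1\rangle$ gives

$$
\|M_\pm\|\ge\frac{(E_\pm\lambda E_\pm)_{11}}{(E_\pm)_{11}}=\lambda_1(E_\pm)_{11}+\sum_{l>1}\frac{\lambda_l|X_{1l}|^2}{4(E_\pm)_{11}}.
$$

Since $(E_+)_{11}+(E_-)_{11}=1$, their reciprocals sum to at least 4. Thus

$$
\|M_+\|+\|M_-\|-\lambda_1\ge\sum_{l>1}\lambda_l|X_{1l}|^2. \tag{15}
$$

If one of the $(E_\pm)_{11}$ vanishes, then $X_{1l}=0$ for $l>1$ and Eq. (15) is the triangle inequality.

We apply Eq. (15) to $X/\nu_A$ and multiply by the jump rate $\kappa N\nu_A$. As $\nu_A\le1$, loss in $A$ contributes at least $\kappa N\sum_{l>1}\lambda_l|X_{1l}|^2$ to $\mathcal G\lambda_1$. This also holds for an empty trap, where $X=0$.

**Speed limit.** Put $c_l=(|X_{1l}|^2+|Y_{1l}|^2)/2$ and $y_l=\sqrt{\lambda_l/\lambda_1}\le1$. Equations (14) and (15) yield

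$$
\mathcal G\lambda_1\ge-\lambda_1\sum_{l>1}c_l\,(2gy_l-Ry_l^2)\ge-w\lambda_1\sum_{l>1}c_l, \tag{16}
$$

because $w=\max_{0\le y\le1}(2gy-Ry^2)$. We have $\sum_{l>1}c_l\le1$, and $\lambda_1=1$ initially. Therefore $\mathbb E\lambda_1\ge e^{-wT}$.

Let $\phi=|1\rangle|1\rangle$ be the leading Schmidt product of each final trajectory. The state $\mathbb E[\lambda_1|\phi\rangle\langle\phi|]/\mathbb E\lambda_1$ is separable. By strong concavity of the fidelity, its squared fidelity with the output is at least $\mathbb E\lambda_1$. This proves Eq. (4).

A test cannot decrease fidelity, so certification implies $F_{\rm sep}\le4p(1-p)$. Moreover, $wt_*=1+2g/R$ for $g\le R$, and $wt_*=4-R^2/g^2$ otherwise. The lower bound in Eq. (3) follows.

Finally, Eq. (13) gives $\lambda_1\sum_{l>1}c_l\le({\rm Var}_\psi Z_A+{\rm Var}_\psi Z_B)/2$. By concavity of the variance, the mean of this quantity is at most $4V/N^2$. Equation (16) then gives $1-F_{\rm sep}\le4VwT/N^2$, which proves Eq. (5).

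## Supplemental Material

### A- Finite-sample test for the heralded protocol

The operator $\hat m=N/2-\hat J^x$ has integer spectrum, and $(-1)^{\hat m}$ exchanges the two modes. One-axis twisting [15,18] therefore realizes

$$
e^{-i\pi\hat m^2/2}=e^{-i\pi/4}\,\frac{1+i(-1)^{\hat m}}{\sqrt2},
$$

which is a $\pi/2$ rotation about $x$ within the NOON subspace. Together with $z$ rotations and atom counting, it prepares $|+\rangle$ and measures $\sigma^{x,y,z}$. We call an outcome outside the NOON subspace *void*. The corresponding projector is the same for all settings.

We use a product of test factors, following the method of Ref. [19]. Let $v=\sin2\theta$. With probability $2v/(1+2v)$ both laboratories measure $\sigma^x$. Otherwise $A$ measures $\sigma^z$ and $B$ measures $\sigma^y$. With $o=\pm1$ the product of the outcomes, assign

$$
L=\begin{cases}1&\text{if either outcome is void},\\ (1+o)/2&\text{in setting }xx,\\ 1+vo&\text{in setting }zy.\end{cases}
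$$

The test accepts if the product of $L$ over $n_s$ shots is at least $1/p$.

*Separable states.* Equation (7) holds for product states by the Cauchy–Schwarz inequality, and hence for all separable states. Local projection onto the NOON subspaces preserves separability. Conditioned on no void outcome,

$$
\mathbb EL=1+\frac{v}{1+2v}\big(\langle\sigma_A^x\sigma_B^x\rangle+\langle\sigma_A^z\sigma_B^y\rangle-1\big)\le1.
$$

Conditioning on earlier local outcomes also preserves separability. Thus $\mathbb E\prod L\le1$ even for correlated shots, and Markov's inequality bounds the acceptance probability by $p$.

*The actual state.* In state (6), $o=1$ in setting $xx$, and $o$ has mean $v$ in setting $zy$. As $\theta\le1/2$, we have $(\sqrt{1+v}+\sqrt{1-v})/2=\cos\theta$. Therefore

$$
\mathbb EL^{-1/2}=1-c,\qquad c=e^{-Rt}\,\frac{1-\cos\theta}{1+2v}.
$$

By Markov's inequality, the rejection probability is at most $p^{-1/2}e^{-cn_s}$. This is at most $p$ for

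$$
n_s=\Big\lceil\frac{3}{2c}\ln\frac1p\Big\rceil. \tag{17}
$$

Now $Rt=1-2\theta$, $v\le2\theta$, and $1-\cos\theta\ge\frac{47}{96}\theta^2$. Also $e^{2\theta}/(1+4\theta)\ge\sqrt e/2$. Together these give $c\ge0.148\,\theta^2$. Since $t=\theta^2t_*\le t_*/4$,

$$
T=n_st\le10.2\,t_*\ln\frac1p+\frac{t_*}4\le11\,t_*\ln\frac1p.
$$

### B- Derivation of the entanglement capacity

Let $\Phi$ denote the expression in braces in Eq. (9), and $\Phi_*$ its supremum.

*Converse.* In terms of relative entropy, $I(\lambda,X)=\sum_\pm D(M_\pm\|\pi_\pm\lambda)$. Joint convexity makes $I$ convex in $X$, and $I(\lambda,0)=0$. Hence $\nu I(\lambda,X/\nu)\ge I(\lambda,X)$, and

$$
\mathcal GS=g\Gamma-\kappa N\big[\nu_AI(\lambda,X/\nu_A)+\nu_BI(\lambda,Y/\nu_B)\big]\le\Phi\le\Phi_*.
$$

The output has entanglement of formation at most $\mathbb ES\le\Phi_*T$. Asymptotic continuity of this measure [20] gives $Q\le\Phi_*$.

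*Achievability.* Fix $\lambda,X,Y$ with $\Phi>0$, and let $\psi=\sum_k\sqrt{\lambda_k}|k\rangle|k\rangle$ be held in the memories. Double the dimension of $A$'s memory and dilate $X$ to the involution

$$
\begin{pmatrix}X&\sqrt{1-X^2}\\ \sqrt{1-X^2}&-X\end{pmatrix}=P_+-P_-,
$$

with $P_\pm$ its spectral projectors. Laboratory $A$ applies the isometry

$$
|u\rangle\mapsto P_+|u\rangle\,|{\uparrow}\rangle^{\otimes N}+P_-|u\rangle\,|{\downarrow}\rangle^{\otimes N},
$$

and $B$ does the same with $Y$. After a time $\delta$, each measures its total atom number. If no atom is missing, it undoes the isometry. Otherwise it measures $P_\pm$ on its memory. All outcomes are announced. There are three cases.

- With probability $e^{-R\delta}$ nothing is lost. The state is pure, with entanglement $S(\lambda)+g\Gamma\delta+o(\delta)$. New Schmidt coefficients are $O(\delta^2)$ and affect only the remainder.
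- With probability $R\delta/2+O(\delta^2)$ exactly one atom is lost, in $A$. As $\delta\to0$ the conditional states tend to the normalized $P_\pm\psi$, whose mean entanglement is $S(\lambda)-I(\lambda,X)$. The same holds for $B$, with $Y$.
- All other events have total probability $O(\delta^2)$.

By continuity, the coherent information of the output, with the outcomes known to both sides, is $S(\lambda)+\Phi\delta+o(\delta)$. The hashing inequality [21] states that this amount can be distilled per copy. Copies of $\psi$ can be prepared from Bell pairs at asymptotic cost $S(\lambda)$ each [22].

We now use the recycling argument of Ref. [10]. One cycle prepares $m$ copies, treats them one after another, and distills. It takes time $m\delta$ and gains $m[\Phi\delta+o(\delta)]-o(m)$ nats, with vanishing error as $m\to\infty$. The first cycle's Bell pairs can be made in time $O(m)$ from Eq. (6) at $\theta=\pi/4$. Run $K$ cycles and let $m\to\infty$, then $K\to\infty$, then $\delta\to0$. The rate tends to $\Phi$, which proves Eq. (9).

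*A lower bound on $I$.* We claim that

$$
I(\lambda,X)\ge\sum_{k<l}(\lambda_k+\lambda_l)|X_{kl}|^2\,b(x_{kl}),\qquad x_{kl}=\frac{\lambda_l}{\lambda_k+\lambda_l}. \tag{18}
$$

If $\pi_+\pi_-=0$, then $X=\pm1$ and both sides vanish. Otherwise write $M_\pm=\pi_\pm\lambda\pm\Delta$, where $2\Delta=\sqrt\lambda\,(X-{\rm Tr}\lambda X)\sqrt\lambda$ is traceless. Define

$$
f(s)=\sum_\pm{\rm Tr}\big[(\pi_\pm\lambda\pm s\Delta)\ln(\pi_\pm\lambda\pm s\Delta)\big].
$$

Then $f(1)-f(0)=I$ and $f'(0)=0$. The second derivative of ${\rm Tr}\,\omega\ln\omega$ in direction $\Delta$ is

$$
G(\omega,\Delta)=\int_0^\infty{\rm Tr}\big[\Delta(\omega+u)^{-1}\Delta(\omega+u)^{-1}\big]\,du.
$$

Lieb proved that $G$ is jointly convex for $\omega>0$ [23]. It is homogeneous of degree one, hence subadditive, and it is even in $\Delta$. For $0\le s<1$,

$$
f''(s)=G(\pi_+\lambda+s\Delta,\Delta)+G(\pi_-\lambda-s\Delta,\Delta)\ge G(\lambda,2\Delta).
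$$

Integrating against $1-s$ and dropping the nonnegative diagonal terms gives

$$
I\ge\tfrac12G(\lambda,2\Delta)\ge\sum_{k<l}\lambda_k\lambda_l|X_{kl}|^2\,\frac{\ln(\lambda_k/\lambda_l)}{\lambda_k-\lambda_l}.
$$

This is Eq. (18), with equal eigenvalues understood by continuity.

*Proof of Eq. (10).* From $|X_{kl}Y_{kl}|\le(|X_{kl}|^2+|Y_{kl}|^2)/2$ and Eq. (18),

$$
\Phi\le\sum_{k<l}(\lambda_k+\lambda_l)\frac{|X_{kl}|^2+|Y_{kl}|^2}{2}\,\big[g\gamma(x_{kl})-Rb(x_{kl})\big].
$$

The weights sum to at most one, and the maximum of the bracket is nonnegative. This gives the upper bound. Under the variance constraint, Eq. (13) bounds the mean total weight by $4V/N^2$. For the lower bound, take $\lambda={\rm diag}(1-x,x)$, $X=\sigma^x$ and $Y=\sigma^y$. Then $\Gamma=\gamma(x)$ and both $I$ terms equal $h(x)$.

*Proof of Eq. (11).* Let $\epsilon=g/R=\chi N/(8\kappa)\le1$, and substitute $x/(1-x)=\epsilon^2u^2$. Then

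$$
g\gamma-Rb\le R\epsilon^2(2u-u^2)\ln\frac{1}{\epsilon^2u^2}\le R\epsilon^2\Big(\ln\frac1{\epsilon^2}+\frac4e\Big),
$$

using $2u-u^2\le\min(1,2u)$ and $u\ln(1/u)\le1/e$. In the lower bound, the choice $x=\epsilon^2$ gives $R\epsilon^2[\ln(1/\epsilon^2)-1+o(1)]$. Since $R\epsilon^2=\chi^2N^3/(32\kappa)$, Eq. (11) follows.

### C- Speed limit for networks

Set $g_{ij}=g_{ji}=\chi_{ij}N^2/4$, so that $t_{\rm net}=\kappa N/\sum_{i<j}g_{ij}^2$. Along a trajectory, let $\phi_j$ be a leading eigenvector of the reduced state of node $j$, memory included. Define

$$
P_j=|\phi_j\rangle\langle\phi_j|,\qquad\bar P_j=1-P_j,\qquad\mathcal N=\sum_j\langle\bar P_j\rangle_\psi.
$$

This is a counting functional of the kind used in mean-field theory [24]. The squared overlap of $\psi$ with $\bigotimes_j\phi_j$ is at least $1-\mathcal N$. As in Methods, $F_{\rm sep}\ge1-\mathbb E\mathcal N$, and LOCC cannot increase $\mathbb E\mathcal N$.

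Across the cut between node $i$ and the rest, the coupling is $Z_i\otimes B_i$ with $B_i=\sum_{j\ne i}g_{ij}Z_j$. Jumps at other nodes cannot decrease the mean of $\lambda_1$ for this cut. Equations (14) and (15) give

$$
\mathcal G\lambda_1\ge\sum_{l>1}\Big[\kappa N\lambda_l|(Z_i)_{1l}|^2-2\sqrt{\lambda_1\lambda_l}\,|(Z_i)_{1l}(B_i)_{1l}|\Big]\ge-\frac{\lambda_1}{\kappa N}\sum_{l>1}|(B_i)_{1l}|^2.
$$

Bounding the last sum as in Eq. (13) and summing over $i$,

$$
\mathcal G\mathcal N\le\frac{1}{\kappa N}\sum_i{\rm Var}_\psi B_i. \tag{19}
$$

To bound the variances, put $z_j=\langle\phi_j|Z_j|\phi_j\rangle$ and $K_j=\bar P_jZ_jP_j$. Then

$$
Z_j-z_j=K_j+K_j^\dagger+\bar P_j(Z_j-z_j)\bar P_j.
$$

For a real vector $a$ of Euclidean norm $|a|$, we have $\sum_j|a_j|\,\|\bar P_j\psi\|\le|a|\sqrt{\mathcal N}$. After weighting by $a_j$, summing and acting on $\psi$, the second and third terms therefore have norms at most $|a|\sqrt{\mathcal N}$ and $2|a|\sqrt{\mathcal N}$. Operators at different nodes commute, so the first term obeys

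$$
\Big\|\sum_ja_jK_j\psi\Big\|^2=\Big\|\sum_ja_jK_j^\dagger\psi\Big\|^2+\sum_ja_j^2\langle[K_j^\dagger,K_j]\rangle\le|a|^2(\mathcal N+1).
$$

It follows that

$$
{\rm Var}_\psi\sum_ja_jZ_j\le|a|^2\big(\sqrt{1+\mathcal N}+3\sqrt{\mathcal N}\big)^2\le|a|^2(2+20\mathcal N).
$$

Equation (19) becomes $\mathcal G\mathcal N\le(4+40\mathcal N)/t_{\rm net}$, so $\mathbb E\mathcal N\le(e^{40T/t_{\rm net}}-1)/10$. Certification requires $\mathbb E\mathcal N\ge(1-2p)^2\ge1/4$. Hence $T\ge t_{\rm net}\ln(7/2)/40>t_{\rm net}/32$.

For freely evolving coherent spin states, the $Z_j$ are independent, with variances at most $1/N$. Equation (19) then gives $\mathbb E\mathcal N\le2T/(Nt_{\rm net})$, so $T\ge Nt_{\rm net}/8$.

### D- Heralded protocol for networks

Prepare $|+\rangle^{\otimes M}$ and wait $t=1/(2\kappa N)$. Define

$$
\theta_{ij}=g_{ij}t,\qquad\mu=\sum_{i<j}\theta_{ij}^2=\frac{t}{2t_{\rm net}},\qquad\Theta=\sum_{i<j}|\theta_{ij}|\le\frac1{20}.
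$$

The last inequality is the loss-dominated condition. Choose a set of nodes $C$ with $\sum_{i\in C,j\notin C}\theta_{ij}^2\ge\mu/2$. Such a set exists because a uniformly random one achieves this value on average.

Each shot uses one of two settings with equal probability and returns a score $s$.

1. Nodes in $C$ measure $\sigma^z$ and the others measure $\sigma^y$. The outcomes are $o_j=\pm1$, or $0$ if void, and $s=\sum_{i\in C,j\notin C}\theta_{ij}o_io_j$.
2. All nodes measure $\sigma^x$. Let $e_j=1$ for outcome $-1$ and $e_j=0$ otherwise. Then $s=-2\sum_{i\in C,j\notin C}|\theta_{ij}|(e_i+e_j)$.

In both settings $|s|\le4\Theta\le0.2$. We apply the test of Section A with $L=1+s/10$.

*Separable states.* Let node $j$ have weight $r_j\le1$ in the NOON subspace. Then

$$
\langle\sigma_j^{y}\rangle^2+\langle\sigma_j^{z}\rangle^2\le r_j^2-\langle\sigma_j^x\rangle^2\le2\big(r_j-\langle\sigma_j^x\rangle\big)=4\,\mathbb Ee_j.
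$$

A product state therefore satisfies $|\langle\sigma_i^z\sigma_j^y\rangle|\le2(\mathbb Ee_i+\mathbb Ee_j)$. Thus $\mathbb Es\le0$ and $\mathbb EL\le1$ for every fully separable state.

*The actual state.* Loss times are independent of the values of $\sigma^z$. A loss dephases only its own node, whose outcome will be void, and this dephasing commutes with the Hamiltonian. Given the loss times, the intact nodes have the statistics of

$$
e^{-i\Xi}|+\rangle^{\otimes M},\qquad\Xi=\sum_{i<j}\theta_{ij}f_{ij}\sigma_i^z\sigma_j^z.
$$

Here $f_{ij}\in[0,1]$ is the time average of $n_in_j/N^2$. Each node is intact independently with probability $e^{-1/2}$. For intact nodes,

$$
\langle\sigma_i^z\sigma_j^y\rangle=\sin2\theta_{ij}\prod_{k\ne i,j}\cos(2\theta_{jk}f_{jk}),\qquad\langle\sigma_j^x\rangle=\prod_{k\ne j}\cos(2\theta_{jk}f_{jk}).
$$

In setting 1 this gives $\mathbb Es\ge e^{-1}(1-3\Theta^2)\mu\ge0.365\,\mu$. In setting 2 it gives $\mathbb Ee_j\le e^{-1/2}\sum_k\theta_{jk}^2$, and so $\mathbb E|s|\le4e^{-1/2}\Theta\mu\le0.122\,\mu$. Overall, $\mathbb Es\ge0.12\,\mu$.

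For the second moment, let $\hat s$ be the score operator of setting 1 on the intact nodes. Its terms map $|+\rangle^{\otimes M}$ to orthogonal vectors, as do the terms of $\Xi$. Since $\|\hat s\|\le\Theta$,

$$
\big\|\hat s\,e^{-i\Xi}|+\rangle^{\otimes M}\big\|\le\big\|\hat s|+\rangle^{\otimes M}\big\|+\Theta\,\big\|\Xi|+\rangle^{\otimes M}\big\|\le(1+\Theta)\sqrt\mu.
$$

In setting 2, $s^2\le0.2|s|$. Overall, $\mathbb Es^2\le0.57\,\mu$.

Finally, $(1+u)^{-1/2}\le1-u/2+0.4u^2$ for $|u|\le0.02$, so $\mathbb EL^{-1/2}\le1-0.0037\,\mu$. Equation (17) with $c=0.0037\,\mu$ gives $T\le811\,t_{\rm net}\ln(1/p)+t$. As $t=2\mu t_{\rm net}\le t_{\rm net}/200$, the upper bound in Eq. (12) follows.
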